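# Optimal injectivity and an intrinsic characterization of Urysohn ultrametric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishiki proved that an ultrametric space is injective for finite ultrametric spaces exactly when its balls contain large equidistant sets. We determine all the extension problems, of any cardinality, that this condition solves. The answer involves a weakening of separability that we call net-separability. This notion also gives an intrinsic characterization of the $R$-Urysohn ultrametric space and of its subspaces, for every distance set $R$. It cannot be omitted: for uncountable $R$, exactly $2^{\mathfrak c}$ isometry types satisfy the remaining conditions. We give applications to valued fields and answer the four questions at the end of Ishiki's paper.

## 1. Introduction

### Notation

Spaces are nonempty, embeddings are isometric, $\cong$ means "isometric to", and $\mathfrak c=2^{\aleph_0}$.

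In an ultrametric space $X$, let $B(x,r)$ and $U(x,r)$ be the closed and open balls of radius $r>0$. A *node* is a pair $(B(x,r),r)$. Its *sons* are the open balls of radius $r$ that partition $B(x,r)$. Their number $\deg_X(x,r)$ is the largest cardinality of an $r$-equidistant subset of $B(x,r)$. Degrees do not increase on passing to a subspace. Completion changes neither the degrees nor the set of distances.

A *profile* is a function $s$ from $(0,\infty)$ to the nonzero cardinals. We call $X$

- *$s$-haloed* if $\deg_X(x,r)\ge s(r)$ for all $x,r$;
- *$s$-bounded* if $\deg_X(x,r)\le s(r)$ for all $x,r$;
- *$s$-regular* if both hold.

Regard cardinals as sets of ordinals. Let $G_s$ be the set of functions $f$ on $(0,\infty)$, with $f(r)\in s(r)$, whose support meets every $[\varepsilon,\infty)$, $\varepsilon>0$, in a finite set. For $f\ne g$ put
$$d(f,g)=\max\{r:f(r)\ne g(r)\}.$$
This space is complete, because a Cauchy sequence is eventually constant on each $[\varepsilon,\infty)$. The finitely supported functions form a dense subspace $F_s$. Both spaces are $s$-regular.

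A *range set* is a set $R\subseteq[0,\infty)$ containing $0$. Let $s_{R,\kappa}$ be the profile equal to $\kappa$ on $R\setminus\{0\}$ and to $1$ elsewhere, and put $s_R=s_{R,\aleph_0}$. Ishiki's "$(R,\kappa)$-haloed" means $s_{R,\kappa}$-haloed.

The *$R$-Urysohn universal ultrametric space* is $V_R=G_{s_R}$. For countable $R$, it is the unique separable complete $R$-valued ultrametric space that is injective for finite $R$-valued ultrametric spaces [GS]. For uncountable $R$, it is Ishiki's $R$-petaloid space. The non-Archimedean Gromov–Hausdorff space is isometric to $V_{[0,\infty)}$. The last two facts are in [I2, Theorem 1.3].

### The best previous results

1. **Injectivity.** The main theorem of [I1] (Theorem 1.1) says that an $R$-valued ultrametric space is $s_{R,n}$-haloed if and only if it is injective for $R$-valued ultrametric spaces with at most $n$ points. Likewise, it is $s_R$-haloed if and only if it is injective for all finite ones. In $V_R$, isometries between compact sets extend to the whole space [GS], [I2].

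2. **Minimality.** The space $F_s$ embeds in every $s$-haloed space. This is in [DLPS], where it is credited essentially to Delon [De]. By [I1, Theorem 1.5], every compact $R$-valued subset of a complete $s_R$-haloed space lies in a copy of $V_R$. A remark there allows separable subsets whose nonzero distances form a finite set or a null sequence.

3. **Recognition.** For uncountable $R$, the space $V_R$ is characterized in [I2] by the existence of a coherent system of "petals", each assumed to be a separable Urysohn space. Every separable $R$-valued ultrametric space embeds in $V_R$ ([I2]; see also [W]).

4. **Non-uniqueness.** If $R$ contains the nonnegative rationals, there is a strictly increasing $\omega_1$-chain of homogeneous $s_R$-regular spaces [DLPS].

5. **Fields.** Separable complete valued fields with infinite residue field are Urysohn spaces. So are the ordinary and $p$-adic Levi-Civita fields over countably infinite perfect fields [I3].

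### New results

A set is *$q$-separated* if its distinct points are at distance at least $q$.

**Definition.** An ultrametric space $X$ is *net-separable* if there are countably many pairs $(D_k,q_k)$, with $q_k>0$ and $D_k\subseteq X$ a $q_k$-separated set, such that

$$\text{every ball }B(x,r),\ r>0,\text{ meets some }D_k\text{ with }q_k>r.$$

It is *strictly net-separable* if the pairs can be chosen so that also $\bigcup_kD_k=X$.

Taking singletons shows that separable spaces are net-separable and that countable spaces are strictly net-separable.

A *pair* $(A,Y)$ consists of an ultrametric space $Y$ and a nonempty closed subset $A$. A space $X$ is *injective for* $(A,Y)$ if every embedding $A\to X$ extends to an embedding $Y\to X$. Call the pair *$s$-admissible* if, for every $y\in Y\setminus A$, with $r=d(y,A)$:

- **(E1)** $y$ has a nearest point in $A$;
- **(E2)** $\deg_Y(y,r)\le s(r)$, and fewer than $s(r)$ sons of $B(y,r)$ meet $A$;
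- **(E3)** $U(y,r)$ is $s$-bounded and net-separable.

Call it *strictly $s$-admissible* if the balls in (E3) are also strictly net-separable.

**Theorem A (optimal injectivity).** *Let $s$ be any profile.*

1. *An ultrametric space is $s$-haloed if and only if it is injective for every strictly $s$-admissible pair.*
2. *A complete ultrametric space is $s$-haloed if and only if it is injective for every $s$-admissible pair.*
3. *Neither class of pairs can be enlarged. If $(A,Y)$ is not strictly $s$-admissible, some $s$-haloed space is not injective for it. If it is not $s$-admissible, some complete $s$-haloed space is not injective for it. When $s=s_{R,\kappa}$ and $A$ is $R$-valued, these spaces can be taken $R$-valued.*

Every finite $R$-valued pair with $|Y|\le\kappa$ is strictly $s_{R,\kappa}$-admissible. So Theorem A extends the injectivity in [I1, Theorem 1.1] from finite pairs to the largest possible class, and from $\kappa\le\aleph_0$ to all profiles. Both members of an admissible pair may be nonseparable. For example, take $R$ uncountable, $Y=V_R$, and $A$ the set of $\{0,1\}$-valued functions in $V_R$.

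**Theorem B (intrinsic characterization).** *Let $X$ be an ultrametric space.*

1. *The following are equivalent:*
   - *$X$ embeds in $G_s$;*
   - *$X$ embeds in every complete $s$-haloed space;*
   - *$X$ is $s$-bounded and net-separable.*
2. *The following are equivalent:*
   - *$X\cong G_s$;*
   - *$X$ is complete, $s$-regular and net-separable;*
   - *$X$ is complete and $s$-haloed, and embeds in every complete $s$-haloed space.*
3. *Both statements hold for $F_s$ if "complete" is deleted and "net-separable" is replaced by "strictly net-separable".*

Thus, for every range set $R$:

> $V_R$ is the unique complete, net-separable, $R$-valued ultrametric space that is injective for finite $R$-valued ultrametric spaces and has no uncountable equidistant subset.

The embedding property in [I1, Theorem 1.5] also characterizes $V_R$ among complete $s_R$-haloed spaces. Moreover, an ultrametric space embeds in the non-Archimedean Gromov–Hausdorff space exactly when it is net-separable and has no uncountable equidistant subset.

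The next theorem is the optimal form of [I1, Theorem 1.5]. For $s=s_R$, it applies in particular to every separable $R$-valued subset.

**Theorem C.** *A nonempty subset $K$ of a complete $s$-haloed space $X$ lies in a subspace of $X$ isometric to $G_s$ if and only if $K$ is $s$-bounded and net-separable.*

We also determine exactly when net-separability is needed.

**Theorem D.** *If $R$ contains no strictly decreasing sequence with positive limit, then $V_R$ is the only complete $s_R$-regular space up to isometry. Otherwise, and in particular for every uncountable $R$, there are exactly $2^{\mathfrak c}$ isometry types of such spaces, and $2^{\mathfrak c}$ of them are homogeneous.*

Section 6 proves converses to Ishiki's product and hyperspace theorems and extends the results on fields in item 5. Section 7 answers Questions 6.1–6.4 of [I1].

The coordinates in Section 3 are a version of the classical Hahn-type embedding [De], [DLPS]. The skeletons below are metric analogues of constructible models, and Theorem B(2) is analogous to Shelah's uniqueness theorem for prime models [Sh]. No model theory is used.

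## 2. Net-separable spaces

We freely use two standard facts. Every point of a ball is a centre of it, and $d(x,y)<d(y,z)$ implies $d(x,z)=d(y,z)$.

**Lemma 1.** *The space $G_s$ is net-separable and $F_s$ is strictly net-separable. Both properties pass to subspaces.*

*Proof.* For rational $q>0$, let $D_q$ be the set of $f\in G_s$ supported in $[q,\infty)$. It is $q$-separated, and $\bigcup_qD_q=F_s$. Given $f\in G_s$ and $r>0$, choose a rational $q>r$ such that $f$ vanishes on $(r,q)$. The truncation of $f$ to $[q,\infty)$ lies in $D_q\cap B(f,r)$. This proves the first sentence.

Let $(D_k,q_k)$ witness net-separability of $X$, and let $Y\subseteq X$. For each $k$ and each $p\in D_k$ with $Y\cap U(p,q_k)\neq\emptyset$, choose points $y_{k,j}(p)$, $j\in\mathbb N$, in this intersection as follows. If $p$ has a nearest point in $Y$, use it for all $j$. Otherwise use a sequence whose distances to $p$ tend to $d(p,Y)$. In either case, every $y\in Y$ satisfies $d(p,y_{k,j}(p))\le d(p,y)$ for some $j$.

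Let $D_{k,j}$ be the set of the points $y_{k,j}(p)$ as $p$ varies. They lie in distinct open balls of radius $q_k$, so $D_{k,j}$ is $q_k$-separated.

Given $y\in Y$ and $r>0$, choose $k$ and $p\in D_k$ with $d(y,p)\le r<q_k$. Then $d(y,y_{k,j}(p))\le r$ for some $j$. So the pairs $(D_{k,j},q_k)$ witness net-separability of $Y$. In the strict case, add the pairs $(D_k\cap Y,q_k)$. ∎

For nonempty $A\subseteq X$, a *gap* of $A$ is a ball $U(x,r)$ with $r=d(x,A)>0$. For each $a\in A$, all points of a gap have the same distance to $a$. Hence the gaps partition $X\setminus\overline A$. Call $A$ *proximinal* if every point of $X$ has a nearest point in $A$.

A *skeleton* of $X$ is a well-ordered dense subset in which every element except the first has a nearest point among its predecessors. The next lemma is the key step.

**Lemma 2.** *A net-separable space $X$ has a skeleton $P$. If $X$ is strictly net-separable, one can take $P=X$.*

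*Proof.* We start with an observation.

$(*)$ If $A$ is proximinal and $Q\supseteq A$ has at most one point in each gap of $A$, then $Q$ is proximinal.

Indeed, let $x\notin A$ lie in the gap $U$. Points outside $U$ are at distance at least $d(x,A)$ from $x$. If $Q$ has a point in $U$, that point is nearest to $x$ in $Q$. Otherwise a nearest point in $A$ is also nearest in $Q$.

Enumerate the witnessing pairs as $(D_n,q_n)_{n\in\mathbb N}$, repeating each pair infinitely often. Let $P_0$ be a singleton. Obtain $P_{n+1}$ from $P_n$ by adding exactly one point from each gap $U$ of $P_n$, chosen in $D_n$ whenever $U\cap D_n\ne\emptyset$. By $(*)$ and induction, every set between $P_n$ and $P_{n+1}$ is proximinal.

Well-order $P=\bigcup_nP_n$ by listing $P_0$, $P_1\setminus P_0$, $P_2\setminus P_1,\dots$ in turn, each in any well-order. The predecessors of a point of $P_{n+1}\setminus P_n$ form a set between $P_n$ and $P_{n+1}$. So that point has a nearest predecessor.

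Let $x\notin P$ and put $\rho_n=d(x,P_n)>0$. A point is added in $U(x,\rho_n)$ at each step, so $\rho_n$ decreases strictly to $\rho=d(x,P)$.

Suppose that $\rho>0$, or that the sets $D_n$ cover $X$. In either case there are $n$ and $p\in D_n$ with
$$d(x,p)\le\rho<q_n.$$
This pair $(D_n,q_n)$ occurs infinitely often, so we may take $n$ large enough that $\rho_n\le q_n$. The gap $U(x,\rho_n)$ contains $p$. It contains no other point of $D_n$, since $D_n$ is $q_n$-separated. Hence $p\in P_{n+1}$ and $\rho_{n+1}\le\rho$, a contradiction.

Thus $P$ is dense, and $P=X$ in the strict case. ∎

## 3. Coordinates and the proof of Theorem B

Let $(P,\prec)$ be any well-ordered dense subset of an ultrametric space $X$. For a ball $B$, let $c(B)$ be the first point of $P\cap B$.

At each node $(B,r)$, label the sons bijectively by the ordinals below the degree of the node. Give label $0$ to the son containing $c(B)$. Define
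$$\Phi(x)(r)=\text{the label of }U(x,r)\text{ at the node }(B(x,r),r).$$

**Lemma 3.**

1. *If $x\ne y$, then $d(x,y)=\max\{r:\Phi(x)(r)\neq\Phi(y)(r)\}$.*
2. *The support of $\Phi(x)$ contains no strictly increasing sequence, and so is countable.*
3. *If $X$ is $s$-haloed, then $F_s\subseteq\Phi(P)$.*
4. *If $X$ is $s$-bounded and $P$ is a skeleton, then $\Phi(P)\subseteq F_s$ and $\Phi(X)\subseteq G_s$.*

*Proof.* (1) For $r>d(x,y)$, the two points determine the same node and the same son. For $r=d(x,y)$, they determine different sons of the same node.

(2) If $r<t$ and $\Phi(x)(t)\ne0$, then $c(B(x,t))\notin B(x,r)$. Hence $c(B(x,t))\prec c(B(x,r))$. A strictly increasing sequence in the support would therefore give a strictly decreasing sequence in $P$.

(3) We use induction on the size of the support of $f\in F_s$. The first point of $P$ is sent to the zero function.

For $f\ne0$, let $r$ be the least point of its support, and let $f'$ be $f$ with the value at $r$ changed to $0$. By induction, $f'=\Phi(p')$ for some $p'\in P$. Since $f(r)<s(r)\le\deg_X(p',r)$, some son $U$ of $B(p',r)$ has label $f(r)$.

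Put $p=c(U)$. Then $\Phi(p)$ agrees with $f$ on $[r,\infty)$. For $t<r$ we have $B(p,t)\subseteq U$, so $c(B(p,t))=p$ and $\Phi(p)(t)=0$. Thus $\Phi(p)=f$.

(4) We have $\Phi(x)(r)\in s(r)$ because $X$ is $s$-bounded. Let $p\in P$ have a nearest predecessor $p'$, at distance $r$. For $t<r$, the ball $B(p,t)$ contains no predecessor of $p$, so $\Phi(p)(t)=0$. For $t>r$, we have $\Phi(p)(t)=\Phi(p')(t)$. Hence
$$\operatorname{supp}\Phi(p)\subseteq\operatorname{supp}\Phi(p')\cup\{r\}.$$
Transfinite induction gives $\Phi(P)\subseteq F_s$.

For $x\in X$ and $\varepsilon>0$, choose $p\in P$ with $d(x,p)<\varepsilon$. Then $\Phi(x)$ and $\Phi(p)$ agree on $[\varepsilon,\infty)$. Hence $\Phi(x)\in G_s$. ∎

**Corollary 4.** *An ultrametric space is net-separable if and only if it has a skeleton.*

*Proof.* One direction is Lemma 2. Conversely, every space is $s$-bounded for some $s$. If it has a skeleton, it embeds in $G_s$ by Lemma 3(1),(4), and Lemma 1 applies. ∎

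**Proof of Theorem B.** Lemma 3(1),(3) recovers the known fact that $F_s$ embeds in every $s$-haloed space. Consequently $G_s$ embeds in every complete one. Since $G_s$ is itself complete and $s$-haloed, the first two conditions in (1) are equivalent. They imply the third by Lemma 1. The third implies the first by Lemma 2 and Lemma 3(1),(4).

For (2), the space $G_s$ is complete, $s$-regular and net-separable. Conversely, let $X$ have these properties, and define $\Phi$ from a skeleton. By Lemma 3, $\Phi$ is an embedding with
$$F_s\subseteq\Phi(X)\subseteq G_s.$$
The image is complete and dense, so it equals $G_s$. The last two conditions in (2) are equivalent by (1).

For (3), repeat the argument with the skeleton $P=X$ given by Lemma 2. Then $\Phi(X)\subseteq F_s$ if $X$ is $s$-bounded, with equality if $X$ is $s$-regular. ∎

## 4. Proofs of Theorems A and C

### Proof of Theorem A(1) and A(2)

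Let $Y$ be an $r$-equidistant space of cardinality $s(r)$, and let $A$ consist of one of its points. This pair is strictly $s$-admissible. If $X$ is injective for it, then $\deg_X(x,r)\ge s(r)$ for every $x$. This proves both "if" statements.

Now let $X$ be $s$-haloed and let $(A,Y)$ be $s$-admissible. Assume that $X$ is complete or that the pair is strictly $s$-admissible. Given an embedding $A\to X$, identify $A$ with its image.

*Step 1: matching the gaps.* For a node $\nu=(B_A(a,r),r)$ of $A$, let $\mathcal Y_\nu$ be the set of sons of $B_Y(a,r)$ that miss $A$. Define $\mathcal X_\nu$ likewise in $X$.

Each such son is a gap of $A$. Its points have distance $r$ from $A$, and their set of nearest points in $A$ is $B_A(a,r)$. So different nodes give disjoint families of gaps. By (E1), every gap of $A$ in $Y$ belongs to some $\mathcal Y_\nu$.

Suppose $\mathcal Y_\nu\neq\emptyset$, and put $\alpha=\deg_A(a,r)$. By (E2) and the assumption on $X$,
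$$\alpha<s(r),\qquad \alpha+|\mathcal Y_\nu|\le s(r)\le\alpha+|\mathcal X_\nu|.$$
Whether $s(r)$ is finite or infinite, this gives $|\mathcal Y_\nu|\le|\mathcal X_\nu|$. Choose an injection $U\mapsto U'$ from $\mathcal Y_\nu$ to $\mathcal X_\nu$.

*Step 2: embedding each gap.* Let $s'$ equal $s$ on $(0,r)$ and $1$ on $[r,\infty)$. By (E3), each $U\in\mathcal Y_\nu$ is $s'$-bounded and net-separable, strictly so in the strict case. The ball $U'$ is $s'$-haloed. It is closed in $X$, so it is complete when $X$ is. In both cases Theorem B gives an embedding $U\to U'$.

*Step 3: gluing.* These maps and the identity on $A$ define a map $\psi:Y\to X$. Let $u,v\in Y$ not lie in a common gap, and let $a,b\in A$ be nearest to $u,v$ respectively. Then $d(u,v)\ge d(u,a)$ and $d(u,v)\ge d(v,b)$. The strong triangle inequality therefore gives
$$d(u,v)=\max\{d(u,a),\,d(a,b),\,d(b,v)\}.$$
The points $\psi(u),\psi(v)$ also do not lie in a common gap. They have the same nearest points $a,b$, at the same distances. The same formula in $X$ gives $d(\psi(u),\psi(v))=d(u,v)$. So $\psi$ is an embedding. ∎

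### A test space

**Lemma 5.** *Every ultrametric space $A$ is a closed subspace of an ultrametric space $H^0$, with completion $H$, such that:*

1. *$H^0$ and $H$ are $s$-haloed, and they are $s$-regular if $A$ is $s$-bounded;*
2. *$(A,H^0)$ is strictly $s$-admissible, and $(\overline A,H)$ is $s$-admissible;*
3. *$H$ is net-separable if $A$ is;*
4. *$H$ is $R$-valued if $A$ is $R$-valued and $s=s_{R,\kappa}$.*

*Proof.* Let $W_r$ be the open ball of radius $r$ about $0$ in $F_s$. For every node $(B,r)$ of $A$ whose degree $\alpha$ is less than $s(r)$, choose a point $a\in B$ and a cardinal $m$ with $\alpha+m=s(r)$. Attach $m$ disjoint copies of $W_r$ to this node. For $w$ in these copies, put $\pi(w)=a$ and $h(w)=r$. For $a\in A$, put $\pi(a)=a$ and $h(a)=0$.

Let $H^0$ be the disjoint union of $A$ and all the copies. Keep the metric within each copy. For distinct $u,v$ not in a common copy, put
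$$d(u,v)=\max\{h(u),\,h(v),\,d(\pi(u),\pi(v))\}.$$
The strong triangle inequality is immediate for three points of which no two share a copy. If $u,v$ share a copy and $w$ is outside it, then $d(u,w)=d(v,w)\ge h(u)>d(u,v)$. So $d$ is an ultrametric extending that of $A$. The copies are exactly the gaps of $A$, and $\pi(w)$ is nearest to $w$ in $A$, at distance $h(w)$.

(1) Let $x\in H^0$ and $t>0$. If $t<h(x)$, then $B(x,t)$ lies inside a copy and has degree $s(t)$.

Otherwise $B(x,t)=B(a,t)$ with $a=\pi(x)$. A point $w$ of this ball has $h(w)\le t$. If $h(w)<t$, it lies in the same son as $\pi(w)$. If $h(w)=t$, it lies in a copy attached to $(B_A(a,t),t)$, and each such copy is a son. The degree is therefore $\max\{s(t),\deg_A(a,t)\}$.

(2) For $(A,H^0)$, conditions (E1) and (E2) follow from the construction and the degree computation. The strict form of (E3) follows from Lemma 1.

Every gap of $\overline A$ in $H$ is open, so it meets $H^0$. It is therefore the closure of a copy of some $W_r$, and it embeds in $G_s$. This gives (E3). Conditions (E1) and (E2) are unchanged, since a son meets $\overline A$ only if it meets $A$.

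(3) List a skeleton $P$ of $A$, followed by skeletons of the copies, one copy at a time in some well-order. The resulting set is dense in $H$.

Consider a copy attached to $(B,r)$. Its first point has any point of $P\cap B$ as a nearest predecessor, at distance $r$. Each of its later points has a nearest predecessor within the copy. So we have a skeleton of $H$, and Corollary 4 applies.

(4) Copies are attached only at radii in $R$, and they are $R$-valued. ∎

### Proof of Theorem A(3)

Construct $H^0$ and $H$ from $A$. Suppose that the inclusion $A\to H$ extends to an embedding of $Y$, and regard $Y$ as a subspace of $H$.

Let $y\in Y\setminus A$ and $r=d(y,A)>0$. By Lemma 5(2), $y$ has a nearest point $b$ in the closure $\overline A$ taken in $H$. Any $a\in A$ with $d(a,b)<r$ satisfies $d(y,a)=r$. This is (E1).

The sons of $B_Y(y,r)$ inject into those of $B_H(y,r)$, and sons meeting $A$ go to sons meeting $\overline A$. This gives (E2). Since $U_Y(y,r)\subseteq U_H(y,r)$, Lemma 1 gives (E3).

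Thus, if $H$ is injective for $(A,Y)$, the pair is $s$-admissible. The same argument shows that if $H^0$ is injective for it, the pair is strictly $s$-admissible. Lemma 5(1),(4) completes the proof. ∎

### Proof of Theorem C

Necessity follows from Theorem B(1).

For sufficiency, apply Lemma 5 to $A=K$. The space $H$ is complete, $s$-regular and net-separable, so $H\cong G_s$ by Theorem B(2). Since $X$ is complete, the inclusion $K\to X$ extends to the closure $\overline K$ in $H$. By Lemma 5(2) and Theorem A(2), it extends further to $H$. The image is a copy of $G_s$ containing $K$. ∎

## 5. Proof of Theorem D

Suppose that $R$ has no strictly decreasing sequence with positive limit. Then each $R\cap[1/n,\infty)$ is well-ordered, so $R$ is countable.

In an $R$-valued ultrametric space, choose a maximal $q$-separated set $D_q$ for each rational $q>0$. Given $r>0$, there is a rational $q>r$ with $R\cap(r,q)=\emptyset$. Every point is at distance less than $q$, hence at most $r$, from some point of $D_q$. So the space is net-separable, and Theorem B(2) gives uniqueness.

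Now suppose that $r_0>r_1>\cdots$ lie in $R$ and converge to $\rho>0$.

*Upper bound.* Apply Lemma 3(1),(2) to any well-order of an $s_R$-regular space. Its points are coded injectively by countably supported functions $(0,\infty)\to\mathbb N$. So it has at most $\mathfrak c$ points, and there are at most $2^{\mathfrak c}$ isometry types.

*Construction.* Replacing $\mathbb N$ by $\mathbb Q$, regard $V_R$ as the vector space of functions $R\setminus\{0\}\to\mathbb Q$ whose support is finite in each $[\varepsilon,\infty)$. Identify $\mathbb Q^{\mathbb N}$ with the space of all functions supported in $\{r_n:n\in\mathbb N\}$. Let $E_0\subseteq\mathbb Q^{\mathbb N}$ be the countable subspace of finitely supported functions.

For each linear subspace $E$ with $E_0\subseteq E\subseteq\mathbb Q^{\mathbb N}$, put
$$X_E=V_R+E,\qquad d(f,g)=\max\operatorname{supp}(f-g)\quad(f\ne g).$$
The maximum exists because these supports contain no strictly increasing sequence. This ultrametric space is $s_R$-regular, and translations make it homogeneous.

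The ball $U(0,\rho)$ in $X_E$ equals the corresponding ball in $V_R$, so it is complete. Every Cauchy sequence eventually lies in one translate of this ball. Hence $X_E$ is complete.

*Counting.* For $e\in\mathbb Q^{\mathbb N}$, let $e^{(n)}\in E_0$ be its truncation to $\{r_i:i<n\}$. We claim that
$$e\in E\iff\bigcap_nB_{X_E}(e^{(n)},r_n)\ne\emptyset.$$
If $e\in E$, then $e$ lies in the intersection. Conversely, a point of the intersection agrees with $e$ at every $r_i$. The restriction of any element of $V_R+E$ to $\{r_i:i\in\mathbb N\}$ lies in $E_0+E=E$. So $e\in E$.

Fix an $s_R$-regular space $Z$. If $\varphi:X_E\to Z$ is a surjective isometry, the claim shows that $\varphi|_{E_0}$ determines $E$. There are at most $\mathfrak c^{\aleph_0}=\mathfrak c$ maps $E_0\to Z$. So each isometry type arises from at most $\mathfrak c$ subspaces $E$.

The quotient $\mathbb Q^{\mathbb N}/E_0$ has dimension $\mathfrak c$, so there are $2^{\mathfrak c}$ choices of $E$. They therefore give $2^{\mathfrak c}$ isometry types. ∎

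## 6. Applications

### Products and hyperspaces

For $m\in\{2,3,\dots,\infty\}$ and $l\in(0,\infty]$, let $\mathcal K_{m,l}(X)$ be the space of nonempty compact subsets of $X$ with at most $m$ points and diameter at most $l$, under the Hausdorff metric. The value $\infty$ imposes no restriction. Give $X\times X$ the maximum metric.

Ishiki proved that $V_R\times V_R\cong V_R\cong\mathcal K_{m,l}(V_R)$ [I1, Theorems 1.2 and 1.4]. Both statements have converses.

**Corollary 6.** *If a metric space $X$ satisfies $X\times X\cong V_R$ or $\mathcal K_{m,l}(X)\cong V_R$, then $X\cong V_R$.*

*Proof.* The diagonal, or the set of singletons, is a closed copy of $X$. So $X$ is complete, ultrametric, $s_R$-bounded and net-separable.

Suppose that $\deg_X(x,r)=n$ is finite for some $x$ and some $r\in R\setminus\{0\}$. Then $B((x,x),r)$ has $n^2$ sons. Two compact subsets of $B(x,r)$ that meet the same sons are at Hausdorff distance less than $r$, so $B(\{x\},r)$ has at most $2^n$ sons. In either case this contradicts the $s_R$-regularity of $V_R$.

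So $X$ is $s_R$-regular, and Theorem B(2) applies. ∎

### Valued fields

Absolute values here are real-valued and non-Archimedean. Nonzero elements $t_i$ of a valued extension of $K_0$ are *value-independent over $K_0$* if a finite product $\prod|t_i|^{n_i}$, with $n_i\in\mathbb Z$, lies in $|K_0^\times|$ only when all $n_i=0$.

In that case the nonzero terms of a polynomial over $K_0$ in the $t_i$ have distinct absolute values. Consequently:

- the $t_i$ are algebraically independent over $K_0$;
- the field they generate over $K_0$ has the same residue field as $K_0$;
- its value group is generated by $|K_0^\times|$ and the $|t_i|$.

We also use the standard fact that an algebraic extension has algebraic residue extension and torsion quotient of value groups.

**Theorem 7.** *Let $K$ be a complete valued field with infinite residue field. Suppose it has a dense subfield algebraic over $K_0(t_i:i\in I)$, where $K_0$ is countable and the $t_i$ are value-independent over $K_0$. Then $K\cong V_R$ for $R=\{|x|:x\in K\}$.*

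*Proof.* Extend the absolute value to an algebraic closure $L$ of the dense subfield. The residue field of $L$ is countable, so that of $K$ is countably infinite. In a valued field, the degree at a radius in the value group is the cardinality of the residue field, and all other degrees are $1$. So $K$ is $s_R$-regular.

It suffices to find a skeleton of $L$. Lemma 1 and Corollary 4 then give a skeleton of the dense subfield. This is also a skeleton of $K$, so Theorem B(2) applies.

For $J\subseteq I$, let $L_J$ be the algebraic closure of $K_0(t_j:j\in J)$ in $L$.

*Each $L_J$ is proximinal in $L$.* Suppose that $x\in L$ has no nearest point in $L_J$. For each $a\in L_J$ there is $b\in L_J$ with $|x-b|<|x-a|$. Hence $|x-a|=|b-a|\in|L_J^\times|$. Factoring polynomials over $L_J$ shows that $L_J(x)$ has the same value group as $L_J$.

The $t_i$ with $i\notin J$ are therefore value-independent, and hence algebraically independent, over $L_J(x)$. Also $x\notin L_J$, so $x$ is transcendental over $L_J$. It follows that $x$ is transcendental over $L_J(t_i:i\notin J)$. This is impossible, since $L$ is algebraic over that field.

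*The skeleton.* We arrange that initial segments are finite unions of proximinal sets, in the spirit of a device of Davies [Da]. Well-order $I$. Well-order its finite subsets by putting $S'<S$ when $\max(S\triangle S')\in S$. Then
$$Q_S:=\bigcup_{S'<S}L_{S'}=\bigcup_{j\in S}L_{\{i\in I:\,i<j\}\cup\{i\in S:\,i>j\}}.$$
The countable sets $L_S\setminus Q_S$ partition $L$. List them in the order of $S$, each in order type at most $\omega$.

The predecessors of any element form the union of a finite set and finitely many fields $L_J$. So every element except the first has a nearest predecessor. ∎

The case $I=\emptyset$ is the separable result of [I3]. The Levi-Civita fields of [I3] also satisfy the hypothesis: let $K_0$ be generated by a countable set of residue representatives, and let the $t_i$ be a maximal value-independent family of monomials. Theorem 7 additionally allows arbitrary algebraic extensions.

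For example, let $K_0=\mathbb Q$ with the $p$-adic absolute value. Choose the $|t_i|$ so that, together with $p$, they form a basis of the multiplicative $\mathbb Q$-vector space $(0,\infty)$. The completed algebraic closure of $K_0(t_i:i\in I)$ is then isometric to $V_{[0,\infty)}$. Thus, *for every prime $p$, the non-Archimedean Gromov–Hausdorff space is isometric to an algebraically closed complete extension of $\mathbb C_p$.*

## 7. Ishiki's four questions

Let $(\mathbb U,\varrho)$ be the classical Urysohn space. Let $(\Gamma,h)$ be the Rado graph with its $\{0,1,2\}$-valued path metric. Questions 6.1–6.4 of [I1] ask whether the product and hyperspace theorems have analogues for these two spaces. All four answers are negative.

**Theorem 8.**

1. *No metric on $\mathbb U^2$ of the form $\delta((x,y),(x',y'))=F(\varrho(x,x'),\varrho(y,y'))$ is injective for finite metric spaces.*
2. *No metric on $\Gamma^2$ of the form $F(h(x,x'),h(y,y'))$ makes it isometric to $\Gamma$.*
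3. *Neither $\mathbb U$ nor $\Gamma$ is isometric to its hyperspace of nonempty compact sets.*

No regularity of $F$ is assumed. Part (1) extends [I1, Theorem 1.3], which treats the $\ell^p$ products, and its last step adapts the dimension count used there.

*Proof.* (1) Suppose that $\delta$ is injective for finite metric spaces. Every triangle embeds in $\mathbb U$. Hence
$$F(a,b)\le F(a',b')+F(a'',b'')$$
whenever $(a,a',a'')$ and $(b,b',b'')$ are the side lengths of possibly degenerate triangles. Put $f(t)=F(t,0)$. Then $f$ is subadditive, and
$$f(a)\le2F(a,b),\qquad f(t)\le2f(a)\ \text{ for }t\le2a,$$
$$|F(a,b)-F(a',b)|\le f(|a-a'|).$$

Let $0<t\le1$ and $n=\lceil1/t\rceil$, so that $1/n\le t\le2/n$. Choose $x,x',y\in\mathbb U$ with $\varrho(x,x')=1$. By injectivity, $(x,y)$ and $(x',y)$ are joined by $n$ steps of $\delta$-length $f(1)/n$. Some step moves the first coordinate by a distance $a\ge1/n$. Therefore
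$$f(t)\le2f(a)\le4f(1)/n\le4f(1)t.$$
Subadditivity extends this bound to all $t$. The same argument applies to the second variable, so $F$ is Lipschitz.

Take a $3\times3$ grid in $\mathbb U^2$, with diameter $D$ and least positive distance $\eta$. Every vector in $[D,D+\eta]^9$ gives the distances of a one-point metric extension of the grid. By injectivity, this cube lies in the image of the Lipschitz map
$$[0,\infty)^6\to\mathbb R^9,\qquad(a_1,a_2,a_3,b_1,b_2,b_3)\mapsto\bigl(F(a_i,b_j)\bigr)_{i,j}.$$
That image has Lebesgue measure zero, a contradiction.

(2) Points of $\Gamma^2$ realize at most $3^8$ vectors of distances to a $4\times4$ grid. Points of $\Gamma$ realize at least $2^{16}>3^8$ vectors of distances to any sixteen vertices.

(3) In either space, choose $a,b$ at distance $1$. The sets $\{a\}$, $\{b\}$ and $\{a,b\}$ are pairwise at Hausdorff distance $1$. Every nonempty compact set $E$ satisfies
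$$d_H(E,\{a,b\})\le\max\{d_H(E,\{a\}),\,d_H(E,\{b\})\}.$$
So no point of the hyperspace has distances $1,1,2$ to these three sets. In both $\mathbb U$ and $\Gamma$, every equilateral triple of side $1$ admits such a point. ∎

## References

- **[Da]** R. O. Davies, *Covering the plane with denumerably many curves*, J. London Math. Soc. 38 (1963), 433–438.
- **[De]** F. Delon, *Espaces ultramétriques*, J. Symbolic Logic 49 (1984), 405–424.
- **[DLPS]** C. Delhommé, C. Laflamme, M. Pouzet and N. Sauer, *On homogeneous ultrametric spaces*, arXiv:1509.04346.
- **[GS]** S. Gao and C. Shao, *Polish ultrametric Urysohn spaces and their isometry groups*, Topology Appl. 158 (2011), 492–508.
- **[I1]** Y. Ishiki, *Characterizations of Urysohn universal ultrametric spaces*, Anal. Geom. Metr. Spaces (2025), doi:10.1515/agms-2025-0024. Numbering follows arXiv:2303.17471.
- **[I2]** Y. Ishiki, *Uniqueness and homogeneity of non-separable Urysohn universal ultrametric spaces*, arXiv:2302.00306.
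- **[I3]** Y. Ishiki, *Algebraic structures on non-Archimedean Urysohn universal metric spaces*, arXiv:2607.12528.
- **[Sh]** S. Shelah, *On uniqueness of prime models*, J. Symbolic Logic 44 (1979), 215–220.
- **[W]** Z. Wan, *A novel construction of Urysohn universal ultrametric space via the Gromov–Hausdorff ultrametric*, arXiv:2007.08105.
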